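\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmq}[theo]{Remark}

\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Curr}{\mathrm{Curr}}
\newcommand{\PCurr}{\mathbb{P}\mathrm{Curr}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}

\title{A short proof of North-South dynamics on relative currents for exponentially growing automorphisms of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\renewcommand*\labelenumi{(\theenumi)}

\begin{abstract}
A theorem of Guerch states that an exponentially growing outer automorphism $\phi$ of a free group acts with uniform North-South dynamics on the space of projectivised currents relative to its polynomial subgroups. We give a short proof. An averaging argument reduces the theorem to two facts: $\phi$ fixes no nonzero relative current, and forward images of currents tending to zero accumulate only on a finitely generated cone. Both facts come from one linear inequality.
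\end{abstract}

\section{Introduction}

Let $n\geq 2$ and let $F_n$ be a free group of rank $n$. An element $\phi\in\Out(F_n)$ is \emph{exponentially growing} if the length of some conjugacy class grows exponentially under its iterates. By work of Levitt~\cite{Lev}, the conjugacy classes of polynomial growth are those carried by a malnormal subgroup system $\cA(\phi)$. The currents relative to this system, taken up to scaling, form a compact space $\PCurr(F_n,\cA(\phi))$ on which $\phi$ acts. The purpose of this article is to give a simple proof of the main theorem of~\cite{Gue2}.

\begin{theo}[Guerch; see Theorem~\ref{Theo NS}]\label{Theo intro}
Every exponentially growing $\phi\in\Out(F_n)$ has uniform North-South dynamics on $\PCurr(F_n,\cA(\phi))$. The two poles are the simplices of attraction and repulsion $\Delta_+(\phi)$ and $\Delta_-(\phi)$, each of which is the convex hull of finitely many points.
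\end{theo}

This is \cite[Theorems~1.2 and~5.1]{Gue2}.\footnote{Statements of \cite{Gue1,Gue2} are numbered as in the arXiv versions. Theorem~5.1 of \cite{Gue2} mentions an auxiliary system $\cF\geq\cA(\phi)$. Its simplices are defined, and its proof takes place, in the space of currents relative to $\cF\wedge\cA(\phi)=\cA(\phi)$.} The second result of that paper, \cite[Theorems~1.3 and~6.4]{Gue2}, concerns a larger space of currents, associated with an invariant corank one free factor. We deduce it from Theorem~\ref{Theo intro} in Section~\ref{Section sporadic}.

North-South dynamics on currents of free groups was first obtained by Martin~\cite{Mar}, for atoroidal fully irreducible outer automorphisms. Lustig and Uyanik~\cite{LU2} and Uyanik~\cite{Uya} treated the atoroidal case, where $\cA(\phi)$ is empty. Gupta~\cite{Gup} introduced currents relative to a free factor system and treated the relatively fully irreducible case. The model for the result of Section~\ref{Section sporadic} is due to Clay and Uyanik~\cite{CU}.

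The proof in~\cite{Gue2} follows the scheme of~\cite{LU2,Uya}. It measures the proportion of a circuit which is completely split, called its goodness, and shows that goodness becomes large in uniformly bounded time under $\phi$ or under $\phi^{-1}$. In the relative setting, this requires a graph model of $\cA(\phi)$, a study of overlapping Nielsen paths, several length functions, and a comparison between train track maps for $\phi$ and for $\phi^{-1}$.

The proof given here needs none of these. Its inputs are Levitt's description of $\cA(\phi)$, bounded cancellation, and three basic properties of the CT maps of Feighn and Handel~\cite{FH}, all of which are also inputs in~\cite{Gue2}. We use no result of~\cite{Gue1,Gue2}. Nor do we use the relative hyperbolicity of the mapping torus or the related flaring inequalities~\cite{GL,Gho,DL}.

Here is an outline. In Section~\ref{Section attracting}, we construct finitely many currents $\eta_\sigma$, each of which is expanded by a power of $\phi$. They span the cone $E_+$ over $\Delta_+(\phi)$. In Section~\ref{Section NS}, we take a linear functional which is negative on every $\eta_\sigma$, and we bound it from above along forward orbits (Proposition~\ref{Prop estimate}). The point is that such a functional is bounded above on \emph{all subpaths} of a high iterate of any path, so that it does not matter how much cancellation occurs between the iterates of adjacent paths. The bound has two consequences:
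\begin{itemize}
\item[(a)] if $\mu_i\to0$ and $\phi^{k_i}\mu_i\to\nu$ with $k_i\geq0$, then $\nu\in E_+$;
\item[(b)] no nonzero relative current is fixed by $\phi$.
\end{itemize}
Now consider a long orbit segment which starts far from $\Delta_-(\phi)$ and ends far from $\Delta_+(\phi)$. By~(a), applied to $\phi$ and to $\phi^{-1}$, neither of its endpoints is much larger than its smallest term. The sum of its terms is then almost fixed by $\phi$, and in the limit this contradicts~(b).

Several ingredients are borrowed. The currents $\eta_\sigma$ are those of \cite{LU1,LU2,Uya,Gup,Gue2}, and we prove that they are eigenvectors as in~\cite{LU2}. Cutting a circuit into pieces of bounded length before iterating goes back to \cite{BFH1,Bri}. Lemma~\ref{Lem density} adapts the usual proof of the density of rational currents \cite{Mar,Kap}. Lemma~\ref{Lem twins}~(2) is the absence of twinned subgroups, in the terminology of Dahmani and Li~\cite{DL}. The averaging is that of Krylov and Bogolyubov~\cite{KB}.

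\section{Preliminaries}

\subsection{Polynomial subgroups}

A \emph{malnormal subgroup system} $\cA$ is a finite, possibly empty, set of conjugacy classes of nontrivial proper finitely generated subgroups of $F_n$, called the \emph{peripheral subgroups}, such that each peripheral subgroup is its own normaliser and distinct peripheral subgroups intersect trivially.

Let $\phi\in\Out(F_n)$ be exponentially growing. A subgroup $P$ is \emph{polynomial} if some representative $\alpha$ of a positive power of $\phi$ satisfies $\alpha(P)=P$ and every element of $P$ grows at most polynomially under $\alpha$. All nonzero powers of $\phi$ have the same polynomial subgroups \cite[Section~1]{Lev}.

\begin{prop}[{\cite[Proposition~1.4]{Lev}}]\label{Prop Levitt}
Every nontrivial polynomial subgroup lies in a unique maximal one, and the conjugacy classes of these maximal subgroups form a $\phi$-invariant malnormal subgroup system $\cA(\phi)$. The conjugacy class of an element grows at most polynomially if and only if the element lies in a polynomial subgroup.
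\end{prop}

\begin{lem}\label{Lem twins}
Let $\alpha$ represent a positive power of $\phi$.
\begin{enumerate}
\item If $\alpha$ preserves a peripheral subgroup $A$ of $\cA(\phi)$, then every element of $A$ grows at most polynomially under $\alpha$.
\item The automorphism $\alpha$ preserves at most one peripheral subgroup of $\cA(\phi)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For some $q\geq1$ we have $\alpha^q=\ad_c\circ\beta$, where $\beta$ preserves $A$ and the elements of $A$ grow at most polynomially under $\beta$. The element $c$ normalises $A$, so $c\in A$. The assertion follows from the formula $\alpha^{qk}=\ad_{c\beta(c)\cdots\beta^{k-1}(c)}\circ\beta^k$.

(2) If $\alpha$ preserves $A$ and $B$, then $\langle A,B\rangle$ is polynomial by~(1), and $A=B$ by maximality.
\end{proof}

\subsection{Graphs and markers}

Let $G$ be a finite connected graph without vertices of valence one, whose fundamental group is identified with $F_n$, and let $T$ be its universal cover. \emph{Paths}, \emph{rays} and \emph{lines} are reduced edge paths which are respectively finite, infinite and bi-infinite. A \emph{circuit} is a cyclically reduced closed path, considered cyclically. We write $\ell$ for the length and $[\gamma]$ for the reduction of an edge path $\gamma$.

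For a nontrivial subgroup $H$ of $F_n$, let $T_H$ be its minimal subtree in $T$. We use two standard facts. Every path in $G$ extends to a circuit by adding a bounded number of edges \cite[Lemma~5.7]{LU2}. Every segment of $T_H$ lies on the axis of an element of $H$; this follows from the first fact applied to $H'\backslash T_{H'}$, where $H'\leq H$ is finitely generated and $T_{H'}$ contains the segment.

Let $\cA$ be a malnormal subgroup system. A path, ray or line is \emph{peripheral} if it lifts into $T_A$ for some peripheral subgroup $A$. By malnormality, there is $r\geq2$ such that the trees of two distinct peripheral subgroups never share a segment of length $r-1$ (see \cite[Section~I.1.1.2]{HM}). In particular, distinct peripheral subgroups have disjoint boundaries.

\begin{defi}
A \emph{marker} is a nonperipheral path of length $r$. A \emph{test path} is a path which contains a marker. We write $\|\gamma\|$ for the number of occurrences of markers in $\gamma$. An \emph{arc} is a line $\gamma$ such that $0<\|\gamma\|<\infty$.
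\end{defi}

A path of length at least $r$, a ray or a line is peripheral if and only if it contains no marker. Indeed, in a lift without markers, consecutive segments of length $r$ share $r-1$ edges, so they all lie in the same tree $T_A$. It follows that the lifts of arcs are exactly the lines joining $\partial A$ to $\partial B$ for distinct peripheral subgroups $A$ and $B$.

\subsection{Relative currents}

Let $\partial^2F_n$ be the space of unoriented lines of $T$. Let $\partial^2\cA$ be the subset of peripheral lines and let $\partial^2(F_n,\cA)$ be its complement. Following \cite{Gup,Gue1}, let $\Curr(F_n,\cA)$ be the cone of $F_n$-invariant Radon measures on $\partial^2(F_n,\cA)$, with the weak-star topology, and let $\PCurr(F_n,\cA)$ be its projectivisation. For $\cA=\varnothing$, we get the cone $\Curr(F_n)$ of ordinary currents. An outer automorphism preserving $\cA$ acts linearly and continuously on $\Curr(F_n,\cA)$.

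For a nontrivial path $w$, let $\langle w,\mu\rangle$ be the $\mu$-measure of the \emph{cylinder} of all lines containing a given lift of $w$. We have
\begin{equation}\label{Eq Kirchhoff}
\langle w,\mu\rangle=\langle w^{-1},\mu\rangle=\sum_e\langle we,\mu\rangle=\sum_e\langle ew,\mu\rangle,
\end{equation}
where the sums run over reduced extensions by one edge. The cylinders of test paths form a basis of compact open subsets of $\partial^2(F_n,\cA)$, and a nonempty intersection of two of them is again one. So a current is determined by its values on test paths, and convergence of currents means convergence of these values.

Set $\|\mu\|=\frac12\sum_w\langle w,\mu\rangle$, where $w$ runs over the markers. Every compact subset of $\partial^2(F_n,\cA)$ is covered by finitely many cylinders of markers. Hence $\|\mu\|>0$ for $\mu\neq0$, and $\{\mu:\|\mu\|=1\}$ is a compact metrisable space, homeomorphic to $\PCurr(F_n,\cA)$.

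Let $\langle w,\gamma\rangle$ be the number of occurrences of $w$ and of $w^{-1}$ in $\gamma$. A circuit or an arc $\gamma$ has a \emph{counting current} $\eta_\gamma$, such that $\langle w,\eta_\gamma\rangle=\langle w,\gamma\rangle$ for all test paths $w$. It is the sum of the Dirac masses at the lifts of $\gamma$, with multiplicity if $\gamma$ is a proper power. We have $\|\eta_\gamma\|=\|\gamma\|$. If $f\colon G\to G$ represents an outer automorphism $\psi$ preserving $\cA$, then $\psi\eta_\gamma=\eta_{[f(\gamma)]}$.

\begin{lem}\label{Lem density}
The nonnegative linear combinations of counting currents of nonperipheral circuits and of arcs are dense in $\Curr(F_n,\cA)$.
\end{lem}

\begin{proof}
Let $\mu$ be a current and let $m\geq r$. Consider the finite directed graph whose vertices are the paths of length $m$ and whose edges are the test paths $w$ of length $m+1$, each going from its prefix to its suffix. Give $w$ the weight $\frac12\langle w,\mu\rangle$. By~\eqref{Eq Kirchhoff}, the incoming and outgoing weights agree at every nonperipheral vertex. By the usual decomposition of flows, this weighting is a nonnegative combination of directed cycles and of directed paths between peripheral vertices.

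Such a cycle spells a circuit of $G$. Such a directed path spells a path of $G$ whose first $m$ edges and last $m$ edges are peripheral. As the trees $T_A$ have no leaves, it extends to an arc with no further test subpath of length $m+1$. The corresponding combination of counting currents agrees with $\mu$ on the test paths of length $m+1$, hence on the shorter ones by~\eqref{Eq Kirchhoff}. Now let $m$ go to infinity.
\end{proof}

\begin{rmq}
Arcs cannot always be omitted. Suppose that $a,b$ belong to a basis and that $\cA=\{[\langle a\rangle]\}$. The continuous function $\sum_{x}(\langle ax,\cdot\rangle-\langle xa,\cdot\rangle)$, where $x$ runs over the letters other than $a^{\pm1}$, vanishes on all circuits and equals $2$ on the arc $\cdots aab\,a^{-1}a^{-1}\cdots$. So the density statement of \cite[Theorem~1.2]{Gue1}, which involves circuits only, does not hold for this system.
\end{rmq}

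\subsection{CT maps}

Let $f\colon G\to G$ be a homotopy equivalence sending vertices to vertices and edges to paths. By \emph{bounded cancellation}~\cite{Coo}, the number of edges which cancel between $[f(\gamma_1)]$ and $[f(\gamma_2)]$, when $\gamma_1\gamma_2$ is reduced, is bounded in terms of $f$.

A decomposition $\gamma=\sigma_1\cdots\sigma_s$ is a \emph{splitting} if $[f^k(\gamma)]=[f^k(\sigma_1)]\cdots[f^k(\sigma_s)]$ for all $k\geq0$. If $f$ is a CT map, its \emph{splitting units} are the edges of irreducible strata, the taken connecting paths in zero strata, the indivisible Nielsen paths and the exceptional paths. We call a path \emph{completely split} if it is trivial or has a splitting into splitting units. The following statement is all that we need about these notions.

\begin{theo}[Feighn--Handel]\label{Theo CT}
Every element of $\Out(F_n)$ has a positive power represented by a CT map $f\colon G\to G$. Such a map has the following properties.
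\begin{enumerate}
\item For every splitting unit $\sigma$, the path $[f(\sigma)]$ is completely split.
\item For every path $\gamma$, the path $[f^k(\gamma)]$ is completely split for all large $k$.
\item For all but finitely many splitting units $\sigma$, the length of $[f^k(\sigma)]$ grows at most linearly.
\end{enumerate}
\end{theo}

Existence is \cite[Theorem~4.28, Lemma~4.42]{FH}, and (1) and (2) are \cite[Lemmas~4.6 and~4.25]{FH}. Property~(3) holds because Nielsen paths are fixed, exceptional paths grow linearly, and zero strata are contractible \cite[Lemma~4.15]{FH}. The three properties pass to positive powers of $f$, with the same splitting units.

\section{The attracting currents of a CT map}\label{Section attracting}

From now on, $\phi$ is exponentially growing, $\cA=\cA(\phi)$, and $f\colon G\to G$ is a CT map representing a positive power $\psi$ of $\phi$.

\subsection{Paths of polynomial growth}

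A path $\gamma$ is \emph{slow} if $\ell([f^k(\gamma)])$ is bounded by a polynomial in $k$. Inverses, reduced products and reduced $f$-images of slow paths are slow. A splitting unit is \emph{expanding} if it is not slow. The set $\Sigma$ of expanding splitting units is finite by Theorem~\ref{Theo CT}~(3). It is nonempty by Theorem~\ref{Theo CT}~(2), since $\phi$ is exponentially growing.

\begin{lem}\label{Lem slow}
There is a constant $D$ such that $\|\gamma\|\leq D$ for every slow path $\gamma$.
\end{lem}

\begin{proof}
Let $v$ be a vertex of $G$ and let $x\in T$ be a lift of $v$. The elements $g$ such that $[x,gx]$ projects to a slow path form a subgroup $H$. Suppose that $H$ is nontrivial. By Proposition~\ref{Prop Levitt}, the axis of each nontrivial element of $H$ is peripheral, so every segment of $T_H$ is peripheral. For $g\in H-\{1\}$, the segment $[x,gx]$ lies in $T_H$, except for two end segments of length $d(x,T_H)$. Hence the slow loops at $v$ contain boundedly many markers. This is also true if $H$ is trivial.

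Every slow path from $v$ to a vertex $v'$ is the reduced product of a slow loop at $v$ and one fixed slow path from $v$ to $v'$. The lemma follows, as $G$ has finitely many vertices.
\end{proof}

\subsection{Construction of the simplices}

\begin{prop}\label{Prop eigencurrents}
After replacing $f$ and $\psi$ by a positive power, the following holds. For every $\sigma\in\Sigma$, there are $\lambda_\sigma>1$, an integer $d_\sigma\geq0$ and a nonzero current $\eta_\sigma\in\Curr(F_n)$ such that:
\begin{enumerate}
\item $\displaystyle\langle w,\eta_\sigma\rangle=\lim_{k\to\infty}\frac{\langle w,[f^k(\sigma)]\rangle}{k^{d_\sigma}\lambda_\sigma^k}$ for every nontrivial path $w$;
\item $\psi\eta_\sigma=\lambda_\sigma\eta_\sigma$;
\item $\eta_\sigma(\partial^2\cA)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\sigma,\tau\in\Sigma$, let $M(\sigma,\tau)$ be the number of terms equal to $\tau$ in a fixed complete splitting of $[f(\sigma)]$. Given $w$, consider the column vectors $v_k=(\langle w,[f^k(\sigma)]\rangle)_{\sigma\in\Sigma}$. Applying $f^{k-1}$ to the chosen splittings gives $v_k=Mv_{k-1}+\epsilon_k$. Here $\epsilon_k\geq0$ counts the occurrences which lie in the image of a slow term or cross a junction between the images of two terms, so it is bounded by a polynomial in $k$. Set $\epsilon_0=v_0$, fix $\sigma$, and let $u_k$ be the row of $M^k$ indexed by $\sigma$. Then
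\begin{equation}\label{Eq recursion}
\langle w,[f^k(\sigma)]\rangle=\sum_{j=0}^k u_{k-j}\,\epsilon_j.
\end{equation}

Let $M_\sigma$ be the restriction of $M$ to the indices which can be reached from $\sigma$, including $\sigma$, and let $\lambda$ be its spectral radius. The norm of $u_k$ is comparable to that of $M_\sigma^k$, so its $k$-th root tends to $\lambda$. If $\lambda\leq1$, then $u_k$ is polynomially bounded, and \eqref{Eq recursion} applied to the edges $w$ shows that $\sigma$ is slow. Thus $\lambda>1$.

By the Perron--Frobenius theorem, the eigenvalues of $M_\sigma$ of modulus $\lambda$ are products of $\lambda$ with roots of unity. Replace $f$ by a power which kills these roots of unity for all $\sigma$, and replace $M$ and $\lambda$ by the same power. The Jordan form then gives $d\geq0$ and a nonzero row $u\geq0$ such that $u_k/(k^d\lambda^k)\to u$. After division by $k^d\lambda^k$, the $j$-th term of~\eqref{Eq recursion} is $O(\lambda^{-j}|\epsilon_j|)$, uniformly in $k$. By dominated convergence,
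\[
\lim_{k\to\infty}\frac{\langle w,[f^k(\sigma)]\rangle}{k^d\lambda^k}=\sum_{j\geq0}\lambda^{-j}u\,\epsilon_j<\infty .
\]
This limit is at least $u\,v_0$, which is positive for some edge $w$.

Extend $[f^k(\sigma)]$ to a circuit $\gamma_k$ by adding boundedly many edges. The ordinary currents $\eta_{\gamma_k}/(k^d\lambda^k)$ converge to a nonzero current $\eta_\sigma$ satisfying~(1), with $\lambda_\sigma=\lambda$ and $d_\sigma=d$. By bounded cancellation, the circuit $[f(\gamma_k)]$ is obtained from $[f^{k+1}(\sigma)]$ by removing and adding boundedly many edges at its ends. Hence $\psi\eta_{\gamma_k}/(k^d\lambda^k)\to\lambda\eta_\sigma$, which proves~(2).

Let $A$ be a peripheral subgroup, and let $\alpha$ be a representative of some $\psi^q$, with $q\geq1$, which preserves $A$. The restriction $\nu$ of $\eta_\sigma$ to the lines of $T_A$ is an ordinary current of the free group $A$, and $\alpha\nu=\lambda^q\nu$. Fix a basis $S$ of $A$ and let $|\nu|_S=\sum_{a\in S}\langle a,\nu\rangle$. We have
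\[
|\alpha^k\nu|_S\leq\max_{a\in S}\ell_S(\alpha^k(a))\;|\nu|_S ,
\]
because this inequality is clear for counting currents of circuits, which span a dense cone in $\Curr(A)$. The left side equals $\lambda^{qk}|\nu|_S$. The right side is polynomially bounded by Lemma~\ref{Lem twins}~(1), as $A$ is undistorted in $F_n$. So $\nu=0$. There are countably many peripheral subgroups, and (3) follows.
\end{proof}

We fix such a power. By~(3), each $\eta_\sigma$ restricts to a nonzero element of $\Curr(F_n,\cA)$, which we still denote by $\eta_\sigma$.

\begin{defi}
Let $E_+\subseteq\Curr(F_n,\cA)$ be the cone of nonnegative linear combinations of the currents $\eta_\sigma$, for $\sigma\in\Sigma$. Let $E_-$ be the cone obtained in the same way from $\phi^{-1}$. Their images $\Delta_+(\phi)$ and $\Delta_-(\phi)$ in $\PCurr(F_n,\cA)$ are the \emph{simplices of attraction and repulsion} of $\phi$.
\end{defi}

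\begin{rmq}
These are the simplices of \cite[Definition~4.5]{Gue2}, whose generators are the limits in Proposition~\ref{Prop eigencurrents}~(1), normalised differently. The construction there is stated for units with fixed initial direction, but these span the same cone. Indeed, the recursion above gives $\lambda_\sigma\eta_\sigma=\sum_\tau M(\sigma,\tau)\eta_\tau$, summed over the $\tau$ with $(\lambda_\tau,d_\tau)=(\lambda_\sigma,d_\sigma)$. So if $\eta_\sigma$ spans an extremal ray, every unit of the same growth which can be reached from $\sigma$ gives that ray. Up to orientation, these units include all the edges of some irreducible stratum, and one of those has a fixed initial direction.
\end{rmq}

\section{North-South dynamics for exponentially growing outer automorphisms}\label{Section NS}

This section is devoted to the precise form of Theorem~\ref{Theo intro}.

\begin{theo}\label{Theo NS}
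Let $n\geq2$ and let $\phi\in\Out(F_n)$ be exponentially growing. The sets $\Delta_+(\phi)$ and $\Delta_-(\phi)$ are nonempty, compact, disjoint and $\phi$-invariant, and
\[
\Delta_\pm(\phi)=\Big\{[\mu]\in\PCurr(F_n,\cA(\phi))\;:\;\lim_{k\to+\infty}\phi^{\mp k}\mu=0\Big\}.
\]
If $U_\pm$ is an open neighbourhood of $\Delta_\pm(\phi)$ and $K_\pm$ is a compact subset of $\PCurr(F_n,\cA(\phi))-\Delta_\mp(\phi)$, then $\phi^{\pm k}(K_\pm)\subseteq U_\pm$ for all large $k$.
\end{theo}

\subsection{A linear estimate}

A \emph{functional} is a finite sum $\theta=\sum_w c_w\langle w,\cdot\rangle$, where the $w$ are test paths and the $c_w$ are real numbers. It can be evaluated on currents, and also on paths, circuits, arcs and subrays of arcs. For a test path $w$, we have $\langle w,\gamma\rangle\leq\|\gamma\|$, and at most $\ell(w)$ occurrences of $w^{\pm1}$ cross a given point of $\gamma$. So there is a constant $c>0$, depending on $\theta$, such that
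\begin{equation}\label{Eq additive}
|\theta(\gamma)|\leq c\,\|\gamma\|\qquad\text{and}\qquad\theta(\gamma)\leq\sum_i\theta(\gamma_i)+c\,t
\end{equation}
whenever $\gamma$ is cut at $t$ points into pieces $\gamma_i$.

We say that $\theta$ is \emph{negative} if $\theta(\eta_\sigma)<0$ for all $\sigma\in\Sigma$. For every current $\mu$,
\begin{equation}\label{Eq separation}
\text{if $\theta(\mu)\leq0$ for every negative functional $\theta$, then $\mu\in E_+$.}
\end{equation}
Indeed, the functionals give all linear forms on the finite-dimensional space spanned by $\mu$ and the $\eta_\sigma$. If $\mu\notin E_+$, one of them is positive on $\mu$ and nonpositive on the closed convex cone $E_+$. Subtracting a small multiple of $\|\cdot\|$ makes it negative and keeps it positive on $\mu$.

\begin{lem}\label{Lem subpaths}
Let $\theta$ be a negative functional. There is a constant $b\geq0$ with the following property. For every path $\gamma$ and every $k$ large enough in terms of $\gamma$, all subpaths $\beta$ of $[f^k(\gamma)]$ satisfy $\theta(\beta)\leq b$.
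\end{lem}

\begin{proof}
Let $D$ be given by Lemma~\ref{Lem slow}. By Proposition~\ref{Prop eigencurrents}~(1), we have $\theta([f^m(\sigma)])\to-\infty$ for each $\sigma\in\Sigma$. Fix $m$ such that $\theta([f^m(\sigma)])\leq-c(D+2)$ for all $\sigma\in\Sigma$. A \emph{block} is a path of the form $[f^m(\sigma)]\,p$, where $\sigma\in\Sigma$ and $p$ is slow, possibly trivial. By~\eqref{Eq additive}, we have $\theta\leq-c$ on every block. Moreover, blocks and slow paths contain at most $D'$ markers, where $D'=\max_\sigma\|[f^m(\sigma)]\|+D+r$.

For large $k$, the path $[f^{k-m}(\gamma)]$ is completely split. Then $[f^k(\gamma)]$ consists of a slow path followed by blocks. A subpath $\beta$ consists of $t\geq0$ full blocks and at most two other pieces, each containing at most $D'$ markers. By~\eqref{Eq additive},
\[
\theta(\beta)\leq-ct+2cD'+c(t+1)=c(2D'+1).\qedhere
\]
\end{proof}

For an integer $R\geq r$, let $N_R=\sum_w\langle w,\cdot\rangle$, where $w$ runs over the paths of length $R+r$ whose initial segment of length $r$ is a marker and which contain no other occurrence of a marker. This functional counts the ends of long peripheral subpaths.

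\begin{prop}\label{Prop estimate}
Let $\theta$ be a negative functional. There is a constant $C$ such that, for every $R\geq r$, there is $k_R$ with
\[
\theta(\psi^k\mu)\leq C\Big(\frac{\|\mu\|}{R}+N_R(\mu)\Big)\qquad\text{for all $k\geq k_R$ and all $\mu\in\Curr(F_n,\cA)$.}
\]
\end{prop}

\begin{proof}
Let $b$ be given by Lemma~\ref{Lem subpaths}. Say that a path or a ray is \emph{tame} if $\theta\leq b$ on all its subpaths and subrays. Peripheral paths and rays are tame, as $\theta$ vanishes on them. Choose $L$ such that, for every peripheral subgroup $A$ and every vertex $x\in T_A$, some $a\in A-\{1\}$ satisfies $d(x,ax)\leq L$. This is possible since $\cA$ is finite and $A$ acts cocompactly on $T_A$. By Lemma~\ref{Lem subpaths}, there is $k_R$ such that $[f^k(\delta)]$ is tame for all $k\geq k_R$ and all paths $\delta$ of length at most $\max\{R^2,L\}$.

Fix $k\geq k_R$. Both sides of the inequality are linear and continuous in $\mu$. By Lemma~\ref{Lem density}, we may assume that $\mu=\eta_\gamma$, where $\gamma$ is an arc or a nonperipheral circuit. In the second case, we replace $\gamma$ by its $R$-th power, so that $R$ divides $\|\gamma\|$.

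Orient $\gamma$, and mark the vertex which follows the first edge of each occurrence of a marker. The $\|\gamma\|$ marked vertices divide $\gamma$ into \emph{gaps}, two of which are rays if $\gamma$ is an arc. A gap contains no marker. We call it \emph{long} if its length exceeds $R$, in which case it is peripheral. At most $N_R(\gamma)$ marked vertices are endpoints of long gaps. Cut $\gamma$ at these vertices, and also at every $R$-th marked vertex. The number $s$ of cuts satisfies
\[
1\leq s\leq\|\gamma\|/R+N_R(\gamma).
\]
There are at most $2s$ pieces, and each one is a long gap or has length at most $R^2$.

\medskip
\noindent{\bf Claim.} The reduced $f^k$-image of each piece is a concatenation of at most three tame paths or rays.

\medskip
For a piece of length at most $R^2$, this holds by the choice of $k_R$. Lift a long gap into a tree $T_A$, and let $x$ be a vertex at which this lift begins or ends. Let $h\colon T\to T$ be a lift of $f^k$, and let $\alpha$ be the automorphism such that $h(gy)=\alpha(g)h(y)$ for all $g\in F_n$ and $y\in T$. Choose $a\in A-\{1\}$ with $d(x,ax)\leq L$. The segment from $h(x)$ to $h(ax)=\alpha(a)h(x)$ projects to a tame path. It meets the axis of $\alpha(a)$, so it contains the shortest segment from $h(x)$ to $T_{\alpha(A)}$, which is therefore tame too. If the gap is a ray, $h$ sends its point at infinity into the boundary of $T_{\alpha(A)}$. In all cases, the reduced image of the gap consists of at most two subpaths of such shortest segments and at most one path or ray of $T_{\alpha(A)}$. Since $\alpha(A)$ is peripheral, the claim follows.

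\medskip
Thus $[f^k(\gamma)]$ is obtained by reducing a concatenation, cyclic if $\gamma$ is a circuit, of at most $6s$ tame paths or rays. The reduction only removes an initial and a terminal segment from each of them, and what remains is tame. By~\eqref{Eq additive}, we get $\theta([f^k(\gamma)])\leq6s(b+c)$. This proves the proposition with $C=6(b+c)$.
\end{proof}

\begin{coro}\label{Coro small}
\begin{enumerate}
\item If $\mu_i\to0$ and $\phi^{k_i}\mu_i\to\nu$ in $\Curr(F_n,\cA)$, with $k_i\geq0$, then $\nu\in E_+$.
\item We have $E_+=\{\mu:\lim_{k\to+\infty}\phi^{-k}\mu=0\}$.
\end{enumerate}
\end{coro}

\begin{proof}
(1) If $(k_i)$ has a bounded subsequence, then $\nu=0$. Otherwise, write $\phi^{k_i}=\psi^{q_i}\phi^{s_i}$, where $(s_i)$ is bounded and $q_i\to\infty$. Then $\phi^{s_i}\mu_i\to0$. Proposition~\ref{Prop estimate}, applied to these currents with $R=r$, gives $\theta(\nu)\leq0$ for every negative $\theta$. We conclude by~\eqref{Eq separation}.

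(2) If $\mu\in E_+$, then $\psi^{-k}\mu\to0$ because all $\lambda_\sigma$ exceed $1$, and hence $\phi^{-k}\mu\to0$. For the converse, apply~(1) to $\mu_k=\phi^{-k}\mu$.
\end{proof}

\subsection{Fixed currents}

\begin{prop}\label{Prop no fixed}
If $\mu\in\Curr(F_n,\cA)$ and $\phi\mu=\mu$, then $\mu=0$.
\end{prop}

\begin{proof}
We first show that the lifts of arcs form a $\mu$-null set. For an unordered pair $P=\{A,B\}$ of distinct peripheral subgroups, let $Z_P$ be the set of lines joining $\partial A$ to $\partial B$. These countably many sets partition the set of lifts of arcs. The group $F_n$ acts freely on the pairs: if $g$ preserves $\{A,B\}$, then $g^2\in A\cap B=\{1\}$. Let $Q$ be a finite union of cylinders of markers whose translates cover $\partial^2(F_n,\cA)$. Then
\[
\mu(Z_P)\leq\sum_{g\in F_n}\mu(Z_P\cap g^{-1}Q)=\sum_{g\in F_n}\mu(Z_{gP}\cap Q).
\]
So the sum of the masses $\mu(Z_P)$, over representatives $P$ of the $F_n$-orbits of pairs, is at most $\mu(Q)<\infty$. As $\phi$ permutes these orbits and preserves their masses, an orbit of positive mass would be $\phi$-periodic. Some representative of a positive power of $\phi$ would then preserve a pair $\{A,B\}$, and its square would contradict Lemma~\ref{Lem twins}~(2). Hence $\mu(Z_P)=0$ for all $P$.

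We now show that $N_R(\mu)\to0$ as $R\to\infty$. Consider the space of parametrised nonperipheral lines $(e_i)_{i\in\mathbb Z}$ of $G$. Those with $e_0=e$ correspond to the nonperipheral lines of $T$ through a fixed lift of $e$. So $\mu$ induces a shift-invariant measure $\bar\mu$ on this space, for which the set of lines reading $w$ from position $0$ has mass $\langle w,\mu\rangle$. We discard the arcs, which form a null set. For $j\geq0$, let $Y_j$ be the set of remaining lines with a marker starting at position $0$ and exactly $j$ markers starting at positive positions. Such a line has infinitely many markers at negative positions. Moving the origin to the previous marker is therefore a bijection from $Y_j$ to $Y_{j+1}$. It preserves $\bar\mu$, being piecewise a power of the shift. The sets $Y_j$ are disjoint and their total mass is at most $2\|\mu\|$, so $\bar\mu(Y_0)=0$. Now $N_R(\mu)$ is the mass of the set of lines with a marker starting at $0$ and none starting at $1,\dots,R$. Hence it decreases to $\bar\mu(Y_0)=0$.

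Let $\theta$ be negative. Since $\psi^k\mu=\mu$, Proposition~\ref{Prop estimate} gives $\theta(\mu)\leq C(\|\mu\|/R+N_R(\mu))$ for all $R\geq r$, so $\theta(\mu)\leq0$. Thus $\mu\in E_+$ by~\eqref{Eq separation}, and $\mu=\lim_k\phi^{-k}\mu=0$ by Corollary~\ref{Coro small}~(2).
\end{proof}

\subsection{The averaging argument}

\begin{proof}[Proof of Theorem~\ref{Theo NS}]
The sets $\Delta_\pm(\phi)$ are nonempty and compact, since $E_\pm$ is spanned by finitely many nonzero currents. Corollary~\ref{Coro small}~(2), applied to $\phi$ and $\phi^{-1}$, gives the stated description of these sets, and hence their invariance. They are disjoint because $\|\psi^k\mu\|\to\infty$ for every nonzero $\mu\in E_+$.

By symmetry, it suffices to prove the last assertion for positive iterates. Suppose that it fails. Then there are $k_i\to\infty$ and $[\mu_i]\in K_+$ such that $[\phi^{k_i}\mu_i]\notin U_+$. Rescale $\mu_i$ so that
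\[
\min_{0\leq j\leq k_i}\|\phi^j\mu_i\|=1,
\]
and let $\xi_i=\phi^{j_i}\mu_i$ realise this minimum.

We claim that the sequence $t_i=\|\phi^{k_i}\mu_i\|$ is bounded. Otherwise, along a subsequence, $\xi_i/t_i\to0$, while the currents $\phi^{k_i-j_i}(\xi_i/t_i)=\phi^{k_i}\mu_i/t_i$ converge to a current $\nu$ with $\|\nu\|=1$ and $[\nu]\notin U_+$. This contradicts Corollary~\ref{Coro small}~(1). In the same way, $(\|\mu_i\|)$ is bounded: otherwise Corollary~\ref{Coro small}~(1), applied to $\phi^{-1}$ and to $\xi_i/\|\mu_i\|$, would give a point of $K_+\cap\Delta_-(\phi)$.

Let $\nu_i=\sum_{j=0}^{k_i-1}\phi^j\mu_i$. Then $\|\nu_i\|\geq k_i$ and
\[
\phi\nu_i+\mu_i=\nu_i+\phi^{k_i}\mu_i .
\]
Dividing by $\|\nu_i\|$, we see that any accumulation point $\nu$ of $\nu_i/\|\nu_i\|$ satisfies $\phi\nu=\nu$ and $\|\nu\|=1$. This contradicts Proposition~\ref{Prop no fixed}.
\end{proof}

\section{North-South type dynamics with an invariant sporadic free factor system}\label{Section sporadic}

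Suppose in addition that $\phi$ preserves a free factor system $\cF$ of the form $\{[B]\}$, with $B$ of rank $n-1$, or of the form $\{[B_1],[B_2]\}$, with $F_n=B_1*B_2$. Let $\cB=\cF\wedge\cA$ be the malnormal subgroup system formed by the nontrivial intersections of a peripheral subgroup of $\cF$ with one of $\cA$. Finitely generated subgroups satisfy $\partial(A\cap B)=\partial A\cap\partial B$ (see \cite[Fact~I.1.2]{HM}), so
\[
\partial^2(F_n,\cB)=\partial^2(F_n,\cA)\cup\partial^2(F_n,\cF).
\]
Restriction of measures is a continuous, linear, $\phi$-equivariant map
\[
\res\colon\Curr(F_n,\cB)\to\Curr(F_n,\cA).
\]

Choose a graph with fundamental group $F_n$ in which the complement of one open edge $e$ realises $\cF$, and set $\iota(\mu)=\langle e,\mu\rangle$. The one-edge free splitting defined by $e$ is preserved by $\phi$ (see \cite[Corollary~3.2.2]{BFH2}). So the representatives of $\phi$ permute the cylinders of the lifts of $e$, and $\iota$ is $\phi$-invariant. These cylinders cover $\partial^2(F_n,\cF)$, so a current $\mu$ with $\iota(\mu)=0$ is determined by $\res(\mu)$. In particular, the continuous linear function $|\mu|=\|\res(\mu)\|+\iota(\mu)$ is positive on nonzero currents, and we may identify $\PCurr(F_n,\cB)$ with $\{\mu:|\mu|=1\}$.

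Let $E'_\pm\subseteq\Curr(F_n,\cB)$ be the cone spanned by the restrictions of the ordinary currents given by Proposition~\ref{Prop eigencurrents} for $\phi^{\pm1}$. Their eigenvalues differ from $1$, so $\iota$ vanishes on them. With Corollary~\ref{Coro small}~(2), this gives
\begin{equation}\label{Eq sporadic}
E'_\pm=\res^{-1}(E_\pm)\cap\iota^{-1}(0)=\{\mu:\lim_{k\to+\infty}\phi^{\mp k}\mu=0\}.
\end{equation}
Let $\Delta'_\pm$ and $\widehat\Delta_\pm$ be the images of $E'_\pm$ and of $\res^{-1}(E_\pm)$ in $\PCurr(F_n,\cB)$. They are compact and convex.

These are the sets considered in \cite[Section~6]{Gue2}. Indeed, by~\eqref{Eq sporadic}, the set $\Delta'_\pm$ is carried by $\partial^2\cF$ and is the simplex associated with the restriction of $\phi$ to $\cF$. By Proposition~\ref{Prop eigencurrents}~(3), we have $\res^{-1}(E_\pm)=E'_\pm+\res^{-1}(0)$. So $\widehat\Delta_\pm$ is the convex hull of $\Delta'_\pm$ and of the classes of currents supported in $\partial^2\cA$.

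\begin{theo}
Let $U_\pm$ and $\widehat V_\pm$ be open neighbourhoods of $\Delta'_\pm$ and $\widehat\Delta_\pm$ in $\PCurr(F_n,\cB)$. For all large $k$, we have
\[
\phi^{\pm k}\big(\PCurr(F_n,\cB)-\widehat V_\mp\big)\subseteq U_\pm .
\]
\end{theo}

\begin{proof}
We treat positive iterates. Let $K$ be the compact set of currents $\mu$ with $|\mu|=1$ and $[\mu]\notin\widehat V_-$. Then $\res(K)$ is compact and disjoint from $E_-$. By Theorem~\ref{Theo NS}, the classes $[\res(\phi^k\mu)]$ approach $\Delta_+(\phi)$ uniformly for $\mu\in K$. If $1<\lambda<\min_\sigma\lambda_\sigma$, the inequality $\|\psi\nu\|>\lambda\|\nu\|$ holds on $\Delta_+(\phi)$, hence on a neighbourhood of it. Therefore $\|\res(\phi^k\mu)\|\to\infty$ uniformly for $\mu\in K$, whereas $\iota(\phi^k\mu)=\iota(\mu)\leq1$.

Consequently, if $\mu_i\in K$ and $k_i\to\infty$, every accumulation point $\nu$ of $\phi^{k_i}\mu_i/|\phi^{k_i}\mu_i|$ satisfies $\iota(\nu)=0$ and $\res(\nu)\in E_+$. By~\eqref{Eq sporadic}, we have $[\nu]\in\Delta'_+$. The theorem follows by compactness.
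\end{proof}

\end{document}
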